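\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Fourier Growth Bounds and Pseudorandomness\\ for Width 3 Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give self-contained proofs of the two main theorems of Steinke, Vadhan, and Wan (RANDOM '14) on oblivious, read-once, width-3 branching programs that read their input in an arbitrary order. The new part is a short proof that every Boolean function $f$ computed by such a program of length $n$ satisfies
$$\sum_{S\subseteq[n]:\,|S|=k}|\widehat f(S)|\le (O(\log n))^k \qquad\text{for all } k\ge 1.$$
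The original bound has a further factor of $n^2$. Ours is optimal for $k\le\sqrt n$, up to the constant in the base. Combined with the restriction argument of Forbes and Kelley (FOCS '18), which we reprove, it gives a pseudorandom generator with seed length $O(\log^2 n\cdot\log\log n)$. The original seed length was $O(\log^3 n\cdot\log\log n)$.
\end{abstract}

\section{Introduction}

\subsection{Pseudorandom Generators for Unordered Branching Programs}

How short can the seed of an explicit generator be, if its output must look random to every small-space algorithm? The question is usually posed for \emph{branching programs}, which in this paper are always oblivious and read-once. A program of width $w$ and length $n$ holds one of $w$ states. At each of $n$ steps it reads a new input bit and updates the state by a rule that may depend on the step. A generator \emph{$\eps$-fools} the program if the acceptance probabilities on its output and on a uniform string differ by at most $\eps$.

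Nisan's generator \cite{Nisan} fools polynomial width with seed length $O(\log^2 n)$ when the order of the bits is known in advance. For \emph{unordered} programs, where the order is fixed but unknown, the first generators had linear seed length \cite{BPW} and then seed length $(nw)^{1/2+o(1)}$ \cite{IMZ}. Reingold, Steinke, and Vadhan \cite{RSV} reached $O(\log^2 n)$ for permutation programs of constant width. Steinke, Vadhan, and Wan \cite{SVW} then treated all programs of width 3, with seed length $O(\log^2 n\cdot\log\log n\cdot\log(n/\eps))$ (their Theorems 1.1 and 5.1). We prove their theorem with one logarithmic factor fewer.

\begin{theorem}[Generator]\label{thm:prg}
For all $n\ge4$ and $\eps\in(0,1)$, there is an explicit generator with seed length $O(\log n\cdot\log\log n\cdot\log(n/\eps))$ that $\eps$-fools every unordered branching program of width $3$ and length $n$.
\end{theorem}

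This seed length is known. Forbes and Kelley \cite{FK} obtain $O(\log^2 n\cdot\log(nw/\eps))$ for every width $w$. They obtain the bound of Theorem~\ref{thm:prg}, for every constant width, by also invoking a Fourier growth theorem of Chattopadhyay, Hatami, Reingold, and Tal \cite{CHRT}. For width 3 and constant error, Meka, Reingold, and Tal \cite{MRT} reach $\tilde O(\log n)$ by a much longer argument.

\subsection{Fourier Growth}

The \emph{level-$k$ Fourier mass} of $f$ is $L^k(f)=\sum_{|S|=k}|\widehat f(S)|$. For regular programs of width $w$ it is at most $(2w^2)^k$ \cite{RSV}, and in fact at most $(w-1)^k$ \cite{LPV}. The main contribution of \cite{SVW} (their Theorem 1.4), from which their generator is deduced, is that every width-3 program has $L^k(f)\le n^2\cdot(O(\log n))^k$.

To our knowledge, theirs has remained the only proof with base $O(\log n)$. The general bound $(O(\log n))^{wk}$ of \cite{CHRT} has base $O(\log^3 n)$ at width 3. We give a much shorter proof, which also removes the factor $n^2$.

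\begin{theorem}[Fourier Growth]\label{thm:growth}
If $f:\pmo^n\to\{0,1\}$ is computed by an unordered branching program of width $3$, then for all $k$,
$$L^k(f)\le 4\cdot\big(32\lceil\log_2 2n\rceil\big)^k.$$
\end{theorem}

\subsection{Techniques}

As in \cite{SVW}, we use a random restriction to create \emph{bottlenecks}, which are times when at most two states are reachable. We then bound the Fourier mass one segment at a time, from bottleneck to bottleneck.

In \cite{SVW} the segments can be arbitrarily long, because fixing the input of a permutation layer creates no bottleneck. Most of that proof is spent on these long segments. Segments that mix well are handled with the weight lemma of Braverman et al.\ \cite{BRRY}. Those that mix poorly need a charge argument and a decomposition into sums of products of regular programs. Interwoven restrictions and a bootstrapping step then assemble the pieces. We need none of these. Our proof has three steps.

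\begin{enumerate}
\item A layer whose input is averaged out can be relabeled so that it creates a bottleneck with probability at least $1/2$, even if it is a permutation layer. So the segments have geometrically distributed lengths.
\item Across a segment, a state $s\in\pmo$ becomes $as+c$, where $a$ and $c$ depend on the inputs of the segment. Every Fourier coefficient of $c$, and every nonconstant one of $a$, is at most $1-|\E a|$ in absolute value. A short segment has few coefficients, so this trivial estimate shows that it forgets old Fourier mass as fast as it creates new mass.
\item The rare long segments cost only a constant factor in expectation. This handles all levels $k$ at once.
\end{enumerate}

Step 1 is an observation of Meka, Reingold, and Tal \cite[Section 2.1]{MRT}, who used it to construct pseudorandom restrictions. Relabeling goes back to \cite{BV,Steinberger} and is central to \cite{CHRT}. Two-state programs that read blocks of bits were studied by Bogdanov et al.\ \cite{BDVY}. Step 2 replaces the key inequality of \cite[Lemma 3.7]{SVW}. Its closest relative is Lee's bound $(O(\ell))^k$ for products of Boolean functions on disjoint $\ell$-bit blocks \cite{Lee}, proved there through a level-$k$ inequality. Estimates proportional to $1-|\E a|$ also appear in \cite{BIJLSV}. Our contribution is the direct estimate in Step 2 and the way Step 3 joins it to Step 1.

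For the generator our claim is narrower. The argument of \cite{FK} gives seed length $O(\log^3 n)$ with no growth bound at all. Sections \ref{sec:restr} and \ref{sec:prg} are that argument with lighter bookkeeping, and we do not claim a conceptually simpler proof of that seed length. What we simplify is the Fourier growth theorem, and with it the proof of the shorter seed length in Theorem~\ref{thm:prg}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:fourier} proves Theorem~\ref{thm:growth}. Sections \ref{sec:restr} and \ref{sec:prg} deduce Theorem~\ref{thm:prg}. Appendix~\ref{app:opt} gives a lower bound matching Theorem~\ref{thm:growth}. Beyond Parseval's identity, the only result we use without proof is the standard construction of small-bias distributions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Branching Programs}

We write bits as $\pm1$, and $U$ denotes a uniform string in $\pmo^n$. A \textbf{transition} is a $3\times3$ matrix with a single $1$ in each row and zeros elsewhere, that is, a map from the three states to themselves. A \textbf{program} of length $n$ has a start state, given by a standard basis row vector $\mu_0$, and a column vector $z\in\{0,1\}^3$ marking the accept states. For each $t\in[n]$ it has a \textbf{layer}, which is a pair of transitions $B_t[1],B_t[-1]$. It computes
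\begin{equation}\label{eq:program}
f(x)=\mu_0\,B_1[x_1]\cdots B_n[x_n]\,z.
\end{equation}
An unordered program first applies a fixed permutation to $x$. Permuting coordinates preserves both the Fourier masses and the small-bias property defined below, so our proofs may assume the natural order. Programs are closed under fixing input bits, and shorter programs can be padded with identity layers.

\subsection{Fourier Analysis}

We identify $f:\pmo^n\to\RR$ with its Fourier expansion, the multilinear polynomial $f(y)=\sum_{S}\widehat f(S)\prod_{i\in S}y_i$, which we may evaluate at any $y\in\RR^n$. We have
$$f(0)=\E f(U),\qquad |\widehat f(S)|\le\E|f(U)|,\qquad \sum_S\widehat f(S)^2=\E f(U)^2.$$
The parts of $f$ of degree exactly $k$, at most $k$, and more than $k$ are written $f^{=k}$, $f^{\le k}$, and $f^{>k}$.

For $y\in\RR$, put $B_t[y]=\frac{1+y}2B_t[1]+\frac{1-y}2B_t[-1]$. This matrix is stochastic when $|y|\le1$. Both sides of \eqref{eq:program} are now multilinear, so \eqref{eq:program} holds on all of $\RR^n$.

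\subsection{Fourier Mass}

For $p>0$, the \textbf{$p$-damped mass} of $f$ is
$$M_p(f)=\sum_{S\subseteq[n]}p^{|S|}|\widehat f(S)|=\sum_{k\ge0}p^kL^k(f).$$
Unlike in \cite{SVW}, the constant term is included. Thus $M_p$ is a norm, and $M_p(fg)=M_p(f)M_p(g)$ when $f$ and $g$ depend on disjoint sets of variables.

\subsection{Small-Bias Distributions}

A random string $X\in\pmo^N$ is \textbf{$\delta$-biased} if $|\E\prod_{i\in S}X_i|\le\delta$ for every nonempty $S$. Such a string can be generated explicitly from $O(\log(N/\delta))$ random bits, in space $O(\log(N/\delta))$ \cite{NN,AGHP}.

For any real polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients. On $\pmo^N$ every monomial is either $1$ or a nonempty parity. So replacing a uniform input by a $\delta$-biased one changes the expectation of $P$ by at most $\delta\|P\|$.

\section{Fourier Growth of Width-3 Programs}\label{sec:fourier}

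We prove the following statement. It implies Theorem~\ref{thm:growth}, since $L^k(f)\le b^kM_{1/b}(f)$.

\begin{theorem}\label{thm:damped}
Let $b=32\lceil\log_2 2n\rceil$. If $f$ is computed by a width-3 program of length $n$, then $M_{1/b}(f)\le4$.
\end{theorem}

Call $H:\pmo^n\to\pmo$ a \textbf{chain} with block lengths $\ell_1,\dots,\ell_r$ if there are disjoint sets $I_1,\dots,I_r\subseteq[n]$ with $|I_j|=\ell_j$, and functions $h_{j,1},h_{j,-1}:\pmo^{I_j}\to\pmo$, such that $H=s_r$, where
$$s_0=1,\qquad s_j=h_{j,\,s_{j-1}}(x_{I_j}).$$
In other words, a chain is a two-state program that reads a whole block at each step. Part 1 writes a noisy width-3 program as an average of chains, and Part 2 bounds the mass of a chain.

\subsection{Part 1 -- From Width 3 to Chains}

\begin{proposition}\label{prop:reduce}
Let $f$ be a nonconstant function computed by a width-3 program of length $n$, and let $F=2f-1$. There is a random chain $H$ with
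$$F(x/2)=\E_H\,H(x)\qquad\text{for all }x\in\pmo^n.$$
Moreover, $H$ has at most $n$ blocks, and its $j$th block has length at most $G_j$, where $G_1,\dots,G_n$ are independent and $\Pr[G_j=\ell]=\frac13(\frac34)^{\ell}$ for $\ell\ge1$.
\end{proposition}

We use the relabeling observation of \cite{MRT} in the following form.

\begin{lemma}\label{lem:relabel}
If $P\ne Q$ are transitions, then $P+Q=C+D$ for some transitions $C$ and $D$ such that $C$ has a zero column.
\end{lemma}

\begin{proof}
If $P$ has a zero column, take $C=P$ and $D=Q$. Otherwise $P$ is a permutation matrix. Choose a row in which $P$ and $Q$ differ, and exchange it between them to obtain $C$ and $D$. This removes the only $1$ from one column of $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
As long as some layer has $B_t[1]=B_t[-1]$, delete it and multiply its matrix into the next layer, or into $z$ if there is no next layer. This does not change $f$, and at least one layer remains. Lemma~\ref{lem:relabel} applies to each remaining layer and gives $B_t[0]=\frac12(C_t+D_t)$, where $C_t$ has a zero column. Hence
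$$B_t[x_t/2]=\tfrac12B_t[x_t]+\tfrac14C_t+\tfrac14D_t.$$
Independently for each $t$, keep layer $t$ with probability $1/2$, replace it by $C_t$ with probability $1/4$, and replace it by $D_t$ with probability $1/4$. Let $H$ be the output of the resulting program, written as $1$ for accept and $-1$ for reject. By \eqref{eq:program} and independence, $\E_H H(x)=F(x/2)$.

Now cut this program into blocks, after each layer that was replaced by $C_t$ and after the last layer. At every cut but the last, the state lies in a fixed set of two states, because $C_t$ has a zero column. Name these two states $1$ and $-1$. At the beginning let both names denote the start state, and at the last cut use the output in place of the state. This exhibits $H$ as a chain with at most $n$ blocks.

Finally, continue the sequence of random choices indefinitely past the last layer. Let $G_j$ be the number of steps from the $(j-1)$st choice of ``$C$'' to the $j$th, counting from the beginning when $j=1$. These waiting times are independent, with $\Pr[G_j=\ell]=\frac14(\frac34)^{\ell-1}$, and the $j$th block has length at most $G_j$.
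\end{proof}

\subsection{Part 2 -- The Mass of a Chain}

\begin{proposition}\label{prop:chain}
Let $p>0$ and $\phi(\ell)=\max\{1,\ \frac32(1+p)^\ell-1\}$. Every chain $H$ with block lengths $\ell_1,\dots,\ell_r$ satisfies
$$M_p(H)\le2\prod_{j=1}^r\phi(\ell_j).$$
\end{proposition}

\begin{proof}
We have $M_p(s_0)=1\le2$ and $\phi\ge1$. By induction, it suffices to show that if $M_p(s_{j-1})\le K$ with $K\ge2$, then $M_p(s_j)\le K\phi(\ell_j)$. Write
$$s_j=a\,s_{j-1}+c,\qquad\text{where}\quad a=\frac{h_{j,1}-h_{j,-1}}2,\quad c=\frac{h_{j,1}+h_{j,-1}}2.$$
The functions $a$ and $c$ depend only on the variables in $I_j$, and $|a|+|c|=1$ at every point. Let $\lambda=|\E a|$, and choose $\sigma\in\pmo$ with $\sigma\,\E a=\lambda$. The function $1-\sigma a$ is nonnegative, and up to sign it has the same nonconstant coefficients as $a$. Therefore
\begin{align*}
|\widehat a(S)|&\le\E[1-\sigma a]=1-\lambda&&\text{for }S\ne\emptyset,\\
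|\widehat c(S)|&\le\E|c|=1-\E|a|\le1-\lambda&&\text{for all }S.
\end{align*}
Put $q=\sum_{S\subseteq I_j}p^{|S|}=(1+p)^{\ell_j}$. Summing over $S\subseteq I_j$ gives
$$M_p(a)\le\lambda+(q-1)(1-\lambda),\qquad M_p(c)\le q(1-\lambda)\le\tfrac K2\,q(1-\lambda).$$
Since $a$ and $s_{j-1}$ depend on disjoint variables,
$$M_p(s_j)\le M_p(a)\,K+M_p(c)\le K\Big(\lambda+(1-\lambda)\big(\tfrac32q-1\big)\Big)\le K\phi(\ell_j).\qedhere$$
\end{proof}

\subsection{Averaging over the Block Lengths}

\begin{proof}[Proof of Theorem~\ref{thm:damped}]
We may assume that $f$ is nonconstant. Let $m=4\lceil\log_2 2n\rceil$ and $p=1/(4m)$, so that $p/2=1/b$.

For $\ell\le m$ we have $(1+p)^\ell\le e^{1/4}<4/3$, so $\phi(\ell)=1$. For $\ell>m$ we use $\phi(\ell)\le\frac32(1+p)^\ell$. Since $p\le1/16$, we have $\frac34(1+p)\le\frac45$, and thus
$$\E\,\phi(G_1)\le1+\frac12\sum_{\ell>m}\Big(\frac45\Big)^\ell=1+2\Big(\frac45\Big)^m\le1+\frac1n,$$
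where the last step uses $(4/5)^4<1/2$.

The $p$-damped mass of $x\mapsto F(x/2)$ is $M_{p/2}(F)$. The function $\phi$ is nondecreasing and at least $1$. So the triangle inequality and Propositions \ref{prop:reduce} and \ref{prop:chain} give
$$M_{1/b}(F)\le\E_H\,M_p(H)\le2\,\E\prod_{j=1}^n\phi(G_j)\le2\Big(1+\frac1n\Big)^n\le2e.$$
As $f=(1+F)/2$, we conclude that $M_{1/b}(f)\le(1+2e)/2<4$.
\end{proof}

\section{Pseudorandom Restrictions}\label{sec:restr}

This section and the next follow Forbes and Kelley \cite{FK}, whose work builds on \cite{AW,GMRTV,RSV,HLV}. We encode a restriction as a point $\rho\in\{-1,0,1\}^n$, where $0$ marks a free coordinate. By multilinearity, $f(\rho)$ is the acceptance probability when the free coordinates are filled in uniformly.

Fix an integer $k\ge2$, and set
$$K=4b^k,\qquad\delta=2^{-k}/K^2.$$
By Theorem~\ref{thm:damped}, every $g$ computed by a width-3 program of length at most $n$ satisfies
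\begin{equation}\label{eq:K}
\|g^{\le k}\|\le b^kM_{1/b}(g)\le K.
\end{equation}

\begin{lemma}\label{lem:round}
Let $(Y,Z)\in\pmo^{2n}$ be $\delta$-biased, and let $\rho=(Y+Z)/2$. If $f$ is computed by a width-3 program of length $n$, then
$$|\E f(\rho)-f(0)|\le6n\cdot2^{-k/2}.$$
\end{lemma}

The proof uses a pointwise form of the decomposition in \cite{FK}. Let $g_{t,v}$ be the indicator that the program is in state $v$ after $t$ steps.

\begin{lemma}\label{lem:tail}
For all $y\in[-1,1]^n$, we have $\displaystyle|f^{>k}(y)|\le\sum_{t=0}^{n-1}\sum_{v=1}^3|g_{t,v}^{=k}(y)|$.
\end{lemma}

\begin{proof}
Let $\mu_t=(g_{t,1},g_{t,2},g_{t,3})$ and $\Delta_t=(B_t[1]-B_t[-1])/2$. Then $\mu_t=\mu_{t-1}(B_t[0]+y_t\Delta_t)$, and $\mu_{t-1}$ does not involve $y_t$. Taking the terms of degree more than $k$ gives
$$\mu_t^{>k}=\mu_{t-1}^{>k}\,B_t[y_t]+y_t\,\mu_{t-1}^{=k}\,\Delta_t.$$
Each row of $B_t[y_t]$ and of $y_t\Delta_t$ has $\ell_1$ norm at most $1$. So the $\ell_1$ norm of $\mu_t^{>k}(y)$ is at most that of $\mu_{t-1}^{>k}(y)$ plus that of $\mu_{t-1}^{=k}(y)$. Sum over $t$, using $\mu_0^{>k}=0$ and $f^{>k}=\mu_n^{>k}z$.
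\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $\rho^*$ be defined like $\rho$, but from uniform $(Y,Z)$. Its coordinates are independent, with mean $0$ and second moment $1/2$. A monomial in $\rho$ is an average of monomials in $(Y,Z)$, so $|\E P(\rho)-\E P(\rho^*)|\le\delta\|P\|$ for every polynomial $P$.

Taking $P=f^{\le k}$ and using \eqref{eq:K} gives $|\E f^{\le k}(\rho)-f(0)|\le\delta K\le2^{-k}$. Taking $P=(g^{=k})^2$ for $g=g_{t,v}$, and using \eqref{eq:K} and Parseval's identity, gives
$$\E\big[g^{=k}(\rho)^2\big]\le2^{-k}\sum_{|S|=k}\widehat g(S)^2+\delta K^2\le2\cdot2^{-k}.$$
By Lemma~\ref{lem:tail} and Cauchy--Schwarz, the total error is at most $2^{-k}+3n\sqrt2\cdot2^{-k/2}\le6n\cdot2^{-k/2}$.
\end{proof}

\section{The Generator}\label{sec:prg}

Set $r=2\lceil\log_2 2n\rceil$ and $k=2\lceil\log_2(8nr/\eps)\rceil$, and take $K$ and $\delta$ as in Section~\ref{sec:restr}.

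\begin{quote}
\begin{center}\textbf{Algorithm for the generator.}\end{center}
\begin{enumerate}
\item Sample independent $\delta$-biased strings $(Y^1,Z^1),\dots,(Y^r,Z^r)\in\pmo^{2n}$ and $W\in\pmo^n$.
\item For each $i\in[n]$, output $X_i=Y_i^j$, where $j$ is the first index with $Y^j_i=Z^j_i$. If there is no such index, output $X_i=W_i$.
\end{enumerate}
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:prg}]
Since $\log(1/\delta)=O(k\log b)$, the seed length is
$$(r+1)\cdot O(\log(n/\delta))=O(\log n\cdot\log\log n\cdot\log(n/\eps)).$$
The output can be computed in space linear in the seed length.

For a restriction $R$, let $R\star y$ be $R$ with each zero coordinate replaced by the corresponding coordinate of $y$. Put $\rho^j=(Y^j+Z^j)/2$, $R^0=0$, and $R^j=R^{j-1}\star\rho^j$. Then $X=R^r\star W$.

Let $f$ be computed by a width-3 program. For fixed $R$, the function $f_R(y)=f(R\star y)$ is also computed by one, and $f_R(0)=f(R)$. Conditioning on $R^{j-1}$ and applying Lemma~\ref{lem:round} gives $|\E f(R^j)-\E f(R^{j-1})|\le6n\cdot2^{-k/2}$. Hence
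$$|\E f(R^r)-\E f(U)|\le6nr\cdot2^{-k/2}.$$

It remains to fill in the zeros of $R^r$. For a set $S$ of size $k$, the probability that $\rho^j$ vanishes on $S$ is
$$\E\prod_{i\in S}\frac{1-Y^j_iZ^j_i}2\le2^{-k}+\delta\le2^{-k/2}.$$
The rounds are independent, so $R^r$ has $k$ or more zeros with probability at most $n^k2^{-kr/2}\le2^{-k}$. If $R=R^r$ has fewer zeros, then $f_R$ has degree less than $k$, and \eqref{eq:K} gives $|\E_Wf_R(W)-f(R)|\le\delta K\le2^{-k}$. Altogether,
$$|\E f(X)-\E f(U)|\le6nr\cdot2^{-k/2}+2\cdot2^{-k}\le8nr\cdot2^{-k/2}\le\eps.\qedhere$$
\end{proof}

Section~\ref{sec:fourier} enters this proof only through \eqref{eq:K}. With the trivial value $K=(n+1)^k$, the same proof gives the seed length $O(\log^2n\cdot\log(n/\eps))$ of \cite{FK}.

\section{Further Work}

For constant width $w\ge3$, the level-1 mass is at most $(O(\log n))^{w-2}$ \cite[Theorem 1.5]{SVW}. It is natural to ask for an equally short proof that $L^k(f)\le(O(\log n))^{(w-2)k}$ at every level. Part 1 works at every width and produces chains with $w-1$ states. It cannot be iterated as it stands, because those chains read blocks, and an averaged block may create a bottleneck only with very small probability.

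\appendix

\section{Optimality of the Growth Bound}\label{app:opt}

The Tribes example in \cite{SVW} matches the base $O(\log n)$ up to a factor of $\log\log n$. Letting the number of tribes grow with $k$, as in Lee's lower bound for product tests \cite{Lee}, closes this gap.

\begin{proposition}
For $n\ge16$ and $1\le k\le\sqrt n$, some width-3 program of length $n$ computes a function $f$ with $L^k(f)\ge(\ell/e)^k$, where $\ell=\lfloor\frac14\log_2n\rfloor$.
\end{proposition}

\begin{proof}
Let $f$ be the AND of $N=k2^\ell$ disjoint clauses, each an OR of $\ell$ variables. This uses $k\ell2^\ell\le n$ variables. Three states suffice: an earlier clause has failed, the current clause is satisfied, or the current clause is not yet satisfied.

Each clause has mean $1-2^{-\ell}$, and each of its level-1 coefficients has absolute value $2^{-\ell}$. Count only the sets that take one variable from each of $k$ distinct clauses. Since $\binom Nk\ge2^{\ell k}$ and $(1-2^{-\ell})^{2^\ell-1}\ge1/e$, we obtain
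$$L^k(f)\ge\binom Nk\,\ell^k\,2^{-\ell k}\,(1-2^{-\ell})^{N-k}\ge(\ell/e)^k.\qedhere$$
\end{proof}

\end{document}
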